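\documentclass{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[matrix,arrow]{xy}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\THH}{\operatorname{THH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\TR}{\operatorname{TR}}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cy}{{\text{\rm cy}}}
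\newcommand{\xto}{\xrightarrow}

\begin{document}

\title[The $K$-theory of the coordinate axes]{A short proof of
Hesselholt's theorem on the $K$-theory of the coordinate axes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a regular $\Fp$-algebra $k$, Hesselholt expressed the relative
$K$-groups of $k[x,y]/(xy)$ through the big de~Rham-Witt forms of $k$.
We give a short proof of his theorem that needs neither bi-relative
$K$-theory nor representation-graded homotopy groups. A vector bundle
on the nodal conic replaces the coordinate axes by a square-zero
extension of $k \times k$, whose topological cyclic homology is found
by solving two triangular systems of equations.
\end{abstract}

\maketitle

\section*{Introduction}

The union of the two axes in the affine plane over a commutative ring
$k$ is the spectrum of $A = k[x,y]/(xy)$, and the origin is cut out by
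$I = (x,y)$. Since the map $A \to A/I = k$ has a section, the
$K$-groups of $A$ are determined by those of $k$ and by the relative
groups $K_q(A,I)$. Our purpose is to give a short proof of the
following theorem of Hesselholt~\cite[Thm.~A]{axes}.

\begin{bigthm}\label{main}If $k$ is a regular\, $\Fp$-algebra and $q$
is any integer, then there is a canonical isomorphism, natural in $k$,
$$K_q(A,I) \cong \bigoplus_{m \geqslant 1}
\mathbf{W}_m\Omega_k^{q-2m}.$$
\end{bigthm}

Here $\mathbf{W}_m\Omega_k^j$ denotes the big de~Rham-Witt $j$-forms of
length $m$. We use them only through their canonical
decomposition~\cite[Cor.~1.2.6]{hmnil} into the $p$-typical forms
of~\cite{illusie}. If $s(n) = v_p(n)+1$, where $v_p$ is the $p$-adic
valuation, then this reads
\begin{equation}\label{big}
\mathbf{W}_m\Omega_k^j \cong
\bigoplus_{n \,:\, n \leqslant m < pn} W_{s(n)}\Omega_k^j.
\end{equation}
(The summands are usually indexed by the prime-to-$p$ part of $n$.)

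The case $q = 2$ goes back to Dennis and Krusemeyer~\cite{dk}. The
proof in~\cite{axes} has four steps. The bi-relative theorem of Geisser
and Hesselholt~\cite{gh} converts the problem to topological cyclic
homology; a cyclic bar-construction is analyzed one cyclical word at a
time; limits of fixed point spectra are formed along the Frobenius and
restriction maps; and the resulting representation-graded groups
$\TR_{q-\lambda}^s(k;p)$ are taken from~\cite[Thm.~2.2.2]{hmnil}.
For a perfect field $k$, Speirs~\cite{speirs} keeps the first two steps
and replaces the last two by a calculation with the formula of Nikolaus
and Scholze~\cite{ns}. Land and Tamme~\cite[Thm.~E]{lt} use their
theory of the failure of excision to replace $A$ by the free
associative $k$-algebra on a class of degree $2$, whose $K$-theory was
found by Bay{\i}nd{\i}r and Moulinos~\cite{baymou}, again for perfect
fields. Sulyma~\cite{sulyma} has recently recomputed and extended the
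representation-graded groups of smooth algebras by means of a spectral
sequence.

Our proof rests on two observations. The first removes the excision
problem. Consider the ring and the square-zero ideal
$$\Lambda = \begin{pmatrix} k & kx \\ ky & k \end{pmatrix}
\subset M_2(A), \qquad
J = \begin{pmatrix} 0 & kx \\ ky & 0 \end{pmatrix} \subset M_2(I).$$

\begin{bigthm}\label{conic}For every regular ring $k$, the inclusion of
$\Lambda$ in $M_2(A)$ induces an equivalence
$K(\Lambda,J) \xto{\sim} K(M_2(A),M_2(I)) \simeq K(A,I)$.
\end{bigthm}

This follows from the cohomology of five line bundles on a pair of
projective lines. It makes the theorem of Dundas, Goodwillie, and
McCarthy on nilpotent ideals directly applicable. It also disposes of
the cyclical words, because in $\Lambda$ the letters $x$ and $y$ are
forced to alternate.

The second observation is that the kernel of the Nikolaus-Scholze map
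$\varphi - \can$ can be found without determining its source. The
source has a subgroup on which $\varphi$ is known, and modulo which
$\can$ is known, and this is enough. The only calculation of homotopy
groups that we import is Hesselholt's earlier description~\cite{curves}
of the ordinary integer-graded groups $\TR_q^s(k;p)$ of the ground
ring, recalled as Thm.~\ref{hkr}. We meet no spectral sequences and no
extension problems.

Several of the ingredients are borrowed. The vector bundle in Sect.~1
is Burban's tilting bundle~\cite{burban}; see
also~\cite[Ex.~8.1]{bd}. We are not aware that it has been applied to
the present problem. The spaces $B_n$ of Sect.~2 are the ones that
survive in~\cite[Lemma~1.6]{axes}, and Prop.~\ref{tc} is a counterpart
of~\cite[Thm.~B]{axes} and of the formula of Lindenstrauss and
McCarthy~\cite{lm} for square-zero extensions; we prove what we need
directly. To untwist representation spheres over $\Z$, and to use
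$\varphi$ in high degrees and $\can$ in low degrees, are ideas from the
calculations over perfect fields in~\cite{speirs,speirs2,hn}.

Regular rings are commutative and noetherian, and $K$ denotes
non-connective $K$-theory. We write $\T$ for the group of complex
numbers of modulus $1$ and $C_n$ for its subgroup of order $n$, and we
identify $\T/C_p$ with $\T$, and $C_{pn}/C_p$ with $C_n$, by the $p$th
power map. Group actions on spectra are Borel actions as in~\cite{ns},
and $\otimes$ is the smash product. Throughout, $T = \THH(k)$.

\section{The nodal conic}

In this section, we prove Thm.~\ref{conic}. Let
$X \subset \mathbb{P}_k^2$ be the conic $xy = 0$. It is the union of
two projective lines $X_1$ and $X_2$, the closures of the $x$-axis and
the $y$-axis, which meet in the origin $o \cong \Spec k$. The sections
at infinity $D_i \subset X_i$ are disjoint Cartier divisors on $X$, and
the complement of $D = D_1 \cup D_2$ is $\Spec A$. We set
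$$L = \cO(D_1) \oplus \cO(D_2).$$

\begin{lemma}\label{tilting}{\rm (i)} We have $\RHom(\cO,\cO) = k$ and
$\RHom(L,\cO) = 0$, and restriction to $\Spec A$ identifies
$\RHom(L,L)$ with the subring $\Lambda \subset M_2(A)$.

{\rm (ii)} The thick subcategory generated by $\cO$ and $L$ is all of\,
$\Perf(X)$.
\end{lemma}

\begin{proof}Write $\cO(a,b) = \cO(aD_1+bD_2)$ and consider the exact
sequence
$$0 \to \cO(a,b) \to \cO_{X_1}(a) \oplus \cO_{X_2}(b) \to \cO_o \to 0.$$
For $a,b \geqslant -1$, the middle term has no higher cohomology, and
its sections are the pairs of polynomials $(f(x),g(y))$ with
$\deg f \leqslant a$ and $\deg g \leqslant b$. Such a pair is mapped to
$f(0)-g(0) \in k$, and this map is onto unless $a = b = -1$. Hence the
bundles
$$\cO(0,0), \quad \cO(-1,0), \quad \cO(0,-1), \quad \cO(1,-1), \quad
\cO(-1,1)$$
have no higher cohomology, and their sections form the submodules $k$,
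$0$, $0$, $kx$, and $ky$ of $A$, respectively. This proves~(i).

The cokernels of the inclusions of $\cO(a,b)$ in $\cO(a+1,b)$ and
$\cO(a,b+1)$ are isomorphic to $\cO_{D_1}$ and $\cO_{D_2}$. So the
subcategory in~(ii) contains these two sheaves, and therefore every
$\cO(a,b)$. In particular, it contains all powers of the ample bundle
$\cO(1,1)$, and these generate $\Perf(X)$
by~\cite[Ex.~1.10, Thm.~2.1]{neeman}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{conic}]By the lemma, the functors
$- \otimes_k \cO$ and $- \otimes_{\Lambda} L$ embed $\Perf(k)$ and
$\Perf(\Lambda)$ as the two parts of a semi-orthogonal decomposition of
$\Perf(X)$. Since $\Lambda \to \Lambda/J = k \times k$ has a section,
additivity gives an equivalence
$$K(k) \oplus K(k) \oplus K(k) \oplus K(\Lambda,J) \xto{\sim} K(X),$$
which on the first three summands is induced by tensor product with
$\cO$, $\cO(D_1)$, and $\cO(D_2)$. By additivity again, it remains an
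equivalence if we replace $\cO(D_i)$ by $\cO(D_i)/\cO \cong \cO_{D_i}$.
The second and third summands then combine to the push-forward map
$K(D) \to K(X)$.

The fiber of the restriction $K(X) \to K(A)$ is the $K$-theory of $X$
with supports in $D$, and it depends only on an open neighborhood of
$D$~\cite[7.4, 7.1]{tt}. Since $D$ and its neighborhood
$X \smallsetminus o$ are regular, d\'evissage~\cite[Sect.~7]{quillen}
identifies this fiber with $K(D)$, mapping to $K(X)$ by push-forward.
Hence
$$K(k) \oplus K(\Lambda,J) \to K(A)$$
is an equivalence. Its components are induced by $k \subset A$ and
$\Lambda \subset M_2(A)$, and the theorem follows on dividing both
sides by $K(k)$.
\end{proof}

\section{Topological cyclic homology}

In this section, $k$ is any $\Fp$-algebra. Let $G$ be $\T$ or $C_{pn}$,
and let $Y$ be a pointed $G$-space. The Frobenius of $T$ gives a
$G/C_p$-equivariant map, natural in $Y$,
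\begin{equation}\label{frob}
\varphi \colon T \otimes Y^{C_p} \xto{\varphi \otimes \id}
T^{tC_p} \otimes Y^{C_p} \to (T \otimes Y)^{tC_p}.
\end{equation}
If $Y$ is a finite $C_p$-complex, then the second arrow is an
equivalence, since the Tate construction is exact and vanishes on free
cells. We shall prove the following formula.

\begin{prop}\label{tc}There are oriented real $C_n$-representations of
dimension $2n$, with one-point compactifications $S_n$, and
$C_n$-homeomorphisms $S_n \cong (S_{pn})^{C_p}$, all independent of
$k$, and there is a fiber sequence, natural in $k$,
$$K(\Lambda,J) \to \prod_{n \geqslant 1} (T \otimes S_n)^{hC_n}
\xto{\varphi - \can}
\prod_{n \geqslant 1} \big((T \otimes S_{pn})^{tC_p}\big)^{hC_n}.$$
On homotopy groups, the second map takes $(a_n)$ to
$(\varphi(a_n) - \can(a_{pn}))$. Here $\varphi$ is induced
by~{\rm (\ref{frob})} for $Y = S_{pn}$, and $\can$ by the canonical map
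$(-)^{hC_p} \to (-)^{tC_p}$.
\end{prop}

Let $\Pi$ be the category enriched in pointed sets that has two objects
and, apart from identities and zero maps, two morphisms $x$ and $y$,
which go between the objects in opposite directions and satisfy
$xy = 0$ and $yx = 0$. Its $k$-linearization is the full subcategory of
right $\Lambda$-modules spanned by the two rows of $\Lambda$, so it has
the same topological Hochschild homology as $\Lambda$ by Morita
invariance~\cite[Sect.~5]{bm}. In simplicial degree $j$, the cyclic
bar-construction of this category is
$k^{\otimes (j+1)} \otimes N^{\cy}(\Pi)[j]$, where $N^{\cy}(\Pi)[j]$
consists of a base-point and the cyclically composable strings
$(f_0,\dots,f_j)$ of non-zero morphisms. Hence
\begin{equation}\label{thh}
\THH(\Lambda) \simeq T \otimes N^{\cy}(\Pi).
\end{equation}
The Tate diagonal is lax monoidal, and on pointed sets it is induced by
the ordinary diagonal. Therefore, the Frobenius of~(\ref{thh}) is the
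map~(\ref{frob}) for $Y = N^{\cy}(\Pi)$, preceded by the homeomorphism
$\Delta \colon Y \to Y^{C_p}$ that repeats a string $p$ times in the
edgewise subdivision. This is the standard description of the
topological Hochschild homology of a pointed monoid
algebra~\cite[Thm.~7.1]{hmfinite}, \cite[Sect.~3]{speirs}, in which the
number of objects plays no role.

We use the familiar picture of a cyclic realization as a space of
configurations on the circle; compare~\cite{drinfeld}. The point given
by a string $(f_0,\dots,f_j)$ and simplicial coordinates
$0 = t_0 \leqslant t_1 \leqslant \dots \leqslant t_j \leqslant 1$ is
drawn by placing the label $f_r$ at $\exp(2\pi i t_r)$. Colliding
labels are composed, identity labels are erased, and a zero label gives
the base-point. The group $\T$ acts by rotation, and $\Delta$ pulls a
configuration back along the $p$th power map.

There are two empty configurations, one for each object, and
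in~(\ref{thh}) they account for $\THH(\Lambda/J)$. Every other
configuration lies, for some $n \geqslant 1$, in the manifold $U_n$ of
configurations of $2n$ distinct points labeled alternately by $x$ and
$y$. Any collision of these points gives the base-point. So if $B_n$ is
the one-point compactification of $U_n$, then
\begin{equation}\label{sum}
\THH(\Lambda,J) \simeq \bigoplus_{n \geqslant 1} T \otimes B_n.
\end{equation}
The space $B_n$ is a finite complex with cells in dimensions $2n-1$ and
$2n$ besides the base-point, and $\Delta$ maps it homeomorphically onto
$(B_{pn})^{C_p}$.

\begin{lemma}\label{collapse}There are spheres $S_n$ as in
Prop.~{\rm \ref{tc}} and $C_n$-maps $c_n \colon B_n \to S_n$ such that
$(c_{pn})^{C_p} \circ \Delta = c_n$, and such that $c_n$ exhibits
$\Sigma^{\infty}B_n$ as the coinduction of\, $\Sigma^{\infty}S_n$ from
$C_n$ to $\T$.
\end{lemma}

\begin{proof}Let $\delta \colon U_n \to \T$ take a configuration to
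$\prod (-z)$, where $z$ runs through the $n$ points labeled $x$. Then
$\delta(gu) = g^n\delta(u)$ for $g \in \T$, and hence
$$U_n = \T \times_{C_n} \delta^{-1}(1).$$
The open $C_n$-subspace $E_n = \delta^{-1}(\T \smallsetminus \{-1\})$
is the product of $\delta^{-1}(1)$ and an open arc around $1 \in \T$.
We let $S_n$ be its one-point compactification and $c_n$ the map that
collapses its complement. This is the collapse map that defines the
Wirthm\"uller equivalence~\cite[II.6]{lms} between the induction of a
$C_n$-spectrum and the coinduction of its suspension, which proves the
last assertion. The identity $\prod_{w^p = z}(-w) = -z$ shows that
$\delta \circ \Delta = \delta$. So $\Delta$ identifies $E_n$ with
$(E_{pn})^{C_p}$, and hence $c_n$ with $(c_{pn})^{C_p}$.

It remains to describe $E_n$. Write the points of a configuration as
$\exp(2\pi i\theta_r)$, where
$$\theta_1 < \theta_2 < \dots < \theta_{2n} < \theta_1 + 1$$
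and the odd indices carry the label $x$. The vector $\theta$ is unique
up to powers of the shift
$\tau(\theta) = (\theta_3,\dots,\theta_{2n},\theta_1+1,\theta_2+1)$.
We have $\delta = \exp(2\pi i h)$ with
$h = \theta_1 + \theta_3 + \dots + \theta_{2n-1} + n/2$, and $\tau$
increases $h$ by $1$. Thus $E_n$ is the bounded convex open subset of
$\R^{2n}$ given by the inequalities above and $|h| < 1/2$. The
generator of $C_n$ acts by adding $1/n$ to every coordinate and then
applying $\tau^{-1}$. This is an affine map whose linear part is an
even permutation of the coordinates. Radial rescaling from the center
of mass therefore identifies $E_n$ with an oriented representation.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{tc}]As $J$ is nilpotent, the
cyclotomic trace is an equivalence from $K(\Lambda,J)$ to the integral
topological cyclic homology of
$Z = \THH(\Lambda,J)$~\cite[Thm.~7.0.0.2]{dgm}.
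By~\cite[Cor.~1.5, Sect.~II.6]{ns}, the latter is the fiber of
$$\varphi - \can \colon Z^{h\T} \to
\prod_{\ell \text{ prime}} (Z^{tC_{\ell}})^{h\T}.$$
The factors with $\ell \neq p$ vanish, since $\ell$ is invertible in
$k$. The connectivity of the summands in~(\ref{sum}) tends to infinity,
so the sum is also a product, and $(-)^{tC_p}$ preserves this product.
If $p \nmid n$, then $C_p$ acts freely on $U_n$, and
$(T \otimes B_n)^{tC_p} = 0$. We conclude that $K(\Lambda,J)$ is the
fiber of
$$\varphi - \can \colon \prod_{n \geqslant 1} (T \otimes B_n)^{h\T} \to
\prod_{n \geqslant 1} \big((T \otimes B_{pn})^{tC_p}\big)^{h\T}.$$
Coinduction from $C_n$ to $\T$ is a finite limit, indexed by the circle
$\T/C_n$. It therefore commutes with $T \otimes -$ and, if $p \mid n$,
with $(-)^{tC_p}$. By Lemma~\ref{collapse}, the maps $c_n$ thus
identify these two products with those of the statement. They commute
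with $\can$ and with~(\ref{frob}) by naturality.
\end{proof}

\section{Regular $\Fp$-algebras}

Until the proof of Thm.~\ref{main}, we let $k$ be a smooth
$\Fp$-algebra. For $s \geqslant 1$, consider the ring spectra
$$T_s = T^{hC_{p^{s-1}}}, \qquad \hat{T}_s = (T^{tC_p})^{hC_{p^{s-1}}}$$
and the ring maps $\varphi \colon T_s \to \hat{T}_s$ and
$\can \colon T_{s+1} \to \hat{T}_s$, which are equivariant for the
residual circle actions. By~\cite[Cor.~II.4.7]{ns}, the classical fixed
point spectrum $\TR^s = \TR^s(k;p)$ is the iterated pullback along
these maps,
\begin{equation}\label{tr}
\TR^s \simeq T_1 \times_{\hat{T}_1} T_2 \times_{\hat{T}_2} \dots
\times_{\hat{T}_{s-1}} T_s.
\end{equation}
The restriction $R \colon \TR^s \to \TR^{s-1}$ omits the last factor,
and $\Gamma \colon \TR^s \to T_s$ projects onto it. Both are ring maps.
We quote the following result from~\cite[Thm.~B]{curves}.

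\begin{theorem}\label{hkr}Let $\sigma_s$ be a generator of\,
$\TR_2^s(\Fp;p) \cong \Z/p^s$. For smooth $\Fp$-algebras $k$, there is
a natural isomorphism of graded rings
$$W_s\Omega_k^*[\sigma_s] \xto{\sim} \pi_*\TR^s.$$
Moreover, $R(\sigma_{s+1})$ is a multiple of $p\sigma_s$.
\hfill\space\qed
\end{theorem}

We also recall from~\cite[Sect.~IV.4]{ns} that $\THH(\Fp)$, and hence
$T$, is $\T$-equivariantly an algebra over $\Z$ with the trivial
action. In particular, $\pi_*\hat{T}_s$ is an algebra over
$\pi_*(\Z^{tC_p})^{h\T} = \Z_p[t^{\pm 1}]$, where $t$ is the standard
generator in degree $-2$.

The next lemma is a form of the Segal conjecture for smooth
algebras~\cite[Prop.~6.6]{zeta}. We deduce it from Thm.~\ref{hkr} in
the manner of~\cite[Sect.~2.3]{an} and~\cite[Sect.~5]{mathew}.

\begin{lemma}\label{segal}The map
$\varphi\Gamma \colon \TR^s \to \hat{T}_s$ takes $\sigma_s$ to a unit
and induces an isomorphism
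$W_s\Omega_k^*[\sigma_s^{\pm 1}] \xto{\sim} \pi_*\hat{T}_s$.
\end{lemma}

\begin{proof}If $q > \dim k$, then $W_s\Omega_k^q = 0$, so
$\pi_q\TR^s$ consists of multiples of $\sigma_s$. Hence
$R^s \colon \pi_q\TR^{2s} \to \pi_q\TR^s$ is zero for all $s$. It
follows that $\TR = \lim_R \TR^s$ is bounded above, and then so is
$\TR^{hC_{p^s}}$. Now $\TR$ is the infinite version of the
pullback~(\ref{tr}), and $(-)^{hC_{p^s}}$ raises all indices in it by
$s$. Cutting this pullback at $\hat{T}_s$, we obtain
$$\TR \simeq \TR^s \times_{\hat{T}_s} \TR^{hC_{p^s}}.$$
So $\varphi\Gamma$ has the same fiber as a map between two spectra that
are bounded above, and therefore it is an isomorphism on homotopy
groups in large degrees.

For $k = \Fp$, this shows that a large power of $t^{-1}$ is a multiple
of $\varphi\Gamma(\sigma_s)$. This class is therefore a unit, for $\Fp$
and hence for $k$. The map in the statement is thus defined. It is an
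isomorphism in large degrees, and by periodicity in all degrees.
\end{proof}

The lemma allows us to fix $\sigma_s$ by the condition
$\varphi\Gamma(\sigma_s) = t^{-1}$. We now turn to the graded groups
that occur in Prop.~\ref{tc},
$$P(n) = \pi_*(T \otimes S_n)^{hC_n}, \qquad
Q(n) = \pi_*\big((T \otimes S_{pn})^{tC_p}\big)^{hC_n}.$$

\begin{lemma}\label{weights}There are natural graded subgroups
$P^+(n) \subset P(n)$ and natural decompositions
$Q(n) = \bigoplus_{m \in \Z} Q^m(n)$, where $Q^m(n)$ is
$W_{s(n)}\Omega_k^{q-2m}$ in degree $q$, with the following properties.

{\rm (i)} The map $\varphi$ takes $P^+(n)$ isomorphically onto
$Q^{\geqslant n}(n)$.

{\rm (ii)} The map $\can$ takes $P^+(pn)$ into $Q^{\geqslant pn}(n)$
and induces an isomorphism
$$P(pn)/P^+(pn) \xto{\sim} Q(n)/Q^{\geqslant pn}(n).$$

{\rm (iii)} If $p \nmid n$, then $P^+(n) = P(n)$.
\end{lemma}

\begin{proof}Put $s = s(n)$. The group $C_n/C_{p^{s-1}}$ has order
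prime to $p$. It acts trivially on the $p$-local groups $\pi_*T_s$ and
$\pi_*\hat{T}_s$, because the action extends to a circle. Hence
restriction to $C_{p^{s-1}}$ gives equivalences $T^{hC_n} \simeq T_s$
and $(T^{tC_p})^{hC_n} \simeq \hat{T}_s$, which are compatible with
$\varphi$ and $\can$.

The orientation of $S_n$ gives a $C_n$-equivariant equivalence of
$\Z$-modules $\Sigma^{2n}\Z \simeq \Z \otimes S_n$, and hence one of
$T$-modules $\Sigma^{2n}T \simeq T \otimes S_n$. So $P(n)$ is a free
$\pi_*T_s$-module on a class $u_n$ of degree $2n$, and $Q(n)$ is a free
$\pi_*\hat{T}_s$-module on $\can(u_{pn})$. Since the second arrow
in~(\ref{frob}) is a $T^{tC_p}$-linear equivalence, $Q(n)$ is also free
on $\varphi(u_n)$, and we have
$$\varphi(a u_n) = \varphi(a)\varphi(u_n), \qquad
\can(b u_{pn}) = \can(b)\can(u_{pn})$$
for $a \in \pi_*T_s$ and $b \in \pi_*T_{s+1}$. Both generators of
$Q(n)$ come from the case $k = \Fp$, where
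$\pi_*\hat{T}_s = \Z/p^s[\sigma_s^{\pm 1}]$ by Lemma~\ref{segal}.
Comparing degrees, we find that
\begin{equation}\label{generators}
\can(u_{pn}) = \epsilon \, \sigma_s^{pn-n} \varphi(u_n)
\qquad \text{with } \epsilon \in (\Z/p^s)^{\times}.
\end{equation}
Using Lemma~\ref{segal} to identify $\pi_*\hat{T}_s$, we define
$$P^+(n) = \Gamma(\pi_*\TR^s) \cdot u_n, \qquad
Q^m(n) = W_s\Omega_k^* \cdot \sigma_s^{m-n}\varphi(u_n).$$
Then~(i) follows from Thm.~\ref{hkr} and Lemma~\ref{segal}, and~(iii)
holds because $\TR^1 = T_1$.

To prove~(ii), consider the cartesian square provided by~(\ref{tr}),
$$\xymatrix{
{ \TR^{s+1} } \ar[r]^{\Gamma} \ar[d]^{R} &
{ T_{s+1} } \ar[d]^{\can} \\
{ \TR^s } \ar[r]^{\varphi\Gamma} &
{ \hat{T}_s. }
}$$
Both horizontal maps are injective on homotopy groups, by
Lemma~\ref{segal} for $s+1$ and $s$, and their cofibers are
equivalent. So $\can$ takes the image of the upper map into the image
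of the lower map and induces an isomorphism of their cokernels.
Multiplication by $u_{pn}$ turns the upper image into $P^+(pn)$.
By~(\ref{generators}), multiplication by $\can(u_{pn})$ turns the lower
image into $Q^{\geqslant pn}(n)$.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{main}]By Popescu's
theorem~\cite{popescu}, a regular $\Fp$-algebra is the filtered colimit
of the smooth $\Fp$-algebras that map to it. Both sides of the asserted
isomorphism commute with filtered colimits, so it suffices to construct
a natural isomorphism for smooth $k$. By Thm.~\ref{conic} and
Prop.~\ref{tc}, we must find the kernel and cokernel, in each degree
$q$, of the map
$$\varphi - \can \colon \prod_{n \geqslant 1} P(n) \to
\prod_{n \geqslant 1} Q(n).$$
In other words, we must solve the equations
$\varphi(a_n) - \can(a_{pn}) = b_n$ for $(a_n)$.

By Lemma~\ref{weights}, the map takes $\prod P^+(n)$ to
$\prod Q^{\geqslant n}(n)$. In degree $q$, the factors of these
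products vanish for $2n > q$, and by~(i), the equation
$$\varphi(a_n) = b_n + \can(a_{pn})$$
has exactly one solution $a_n$ once $a_{pn}$ is known. Descending
induction on $n$ shows that $\varphi - \can$ is an isomorphism between
these two subgroups. We may therefore divide them out without changing
the kernel or the cokernel.

In the quotients, $b_n$ lies in $Q^{<n}(n)$. By~(iii), we have
$a_n = 0$ if $p \nmid n$. By~(ii), we may view $a_{pn}$ as a pair
$$(a_{pn}',a_{pn}'') \in
Q^{<n}(n) \oplus \bigoplus_{n \leqslant m < pn} Q^m(n),$$
and $\can$ becomes the first projection. The equations now read
$$a_{pn}' = \varphi(a_n) - b_n.$$
By ascending induction on $n$, they have exactly one solution for every
$(b_n)$ and every choice of the components $a_{pn}''$. Hence
$\varphi - \can$ is surjective in all degrees, and the components
$a_{pn}''$ define a natural isomorphism from its kernel,
$$K_q(A,I) \xto{\sim} \prod_{n \geqslant 1} \;
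\bigoplus_{n \leqslant m < pn} W_{s(n)}\Omega_k^{q-2m}.$$
Only the finitely many terms with $2m \leqslant q$ contribute.
By~(\ref{big}), the terms with a given $m \geqslant 1$ add up to
$\mathbf{W}_m\Omega_k^{q-2m}$.
\end{proof}

\begin{remark}The same route covers a regular $\Q$-algebra $k$. All
Tate constructions in the proof of Prop.~\ref{tc} then vanish, and we
obtain
$$K(A,I) \simeq \prod_{n \geqslant 1} (T \otimes S_n)^{hC_n} \simeq
\prod_{n \geqslant 1} \Sigma^{2n}T.$$
Since $\pi_*T = \Omega_k^*$ by the Hochschild-Kostant-Rosenberg
theorem, this recovers the formula
$K_q(A,I) \cong \bigoplus_{n \geqslant 1} \Omega_k^{q-2n}$. That formula
is usually obtained by combining the calculation of Geller, Reid, and
Weibel~\cite{grw} with the excision theorem of
Corti\~{n}as~\cite{cortinas}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{an}
B.~Antieau and T.~Nikolaus, \emph{Cartier modules and cyclotomic
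spectra}, J. Amer. Math. Soc. \textbf{34} (2021), 1--78.

\bibitem{baymou}
H.~\"O. Bay{\i}nd{\i}r and T.~Moulinos, \emph{Algebraic $K$-theory of
$\THH(\Fp)$}, arXiv:2009.05827.

\bibitem{bm}
A.~J. Blumberg and M.~A. Mandell, \emph{Localization theorems in
topological Hochschild homology and topological cyclic homology}, Geom.
Topol. \textbf{16} (2012), 1053--1120.

\bibitem{burban}
I.~Burban, \emph{Derived categories of coherent sheaves on rational
singular curves}, Fields Inst. Commun., vol.~40, Amer. Math. Soc.,
2004, pp.~173--188.

\bibitem{bd}
I.~Burban and Yu.~Drozd, \emph{Tilting on non-commutative rational
projective curves}, arXiv:0905.1231.

\bibitem{cortinas}
G.~Corti\~{n}as, \emph{The obstruction to excision in $K$-theory and in
cyclic homology}, Invent. Math. \textbf{164} (2006), 143--173.

\bibitem{dk}
R.~K. Dennis and M.~I. Krusemeyer, \emph{$K_2(A[X,Y]/(XY))$, a problem
of Swan, and related computations}, J. Pure Appl. Algebra \textbf{15}
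(1979), 125--148.

\bibitem{drinfeld}
V.~Drinfeld, \emph{On the notion of geometric realization}, Mosc. Math.
J. \textbf{4} (2004), 619--626.

\bibitem{dgm}
B.~I. Dundas, T.~G. Goodwillie, and R.~McCarthy, \emph{The local
structure of algebraic $K$-theory}, Algebra and Applications, vol.~18,
Springer, 2013.

\bibitem{gh}
T.~Geisser and L.~Hesselholt, \emph{Bi-relative algebraic $K$-theory
and topological cyclic homology}, Invent. Math. \textbf{166} (2006),
359--395.

\bibitem{grw}
S.~Geller, L.~Reid, and C.~Weibel, \emph{The cyclic homology and
$K$-theory of curves}, J. Reine Angew. Math. \textbf{393} (1989),
39--90.

\bibitem{curves}
L.~Hesselholt, \emph{On the $p$-typical curves in Quillen's
$K$-theory}, Acta Math. \textbf{177} (1996), 1--53.

\bibitem{axes}
L.~Hesselholt, \emph{On the $K$-theory of the coordinate axes in the
plane}, Nagoya Math. J. \textbf{185} (2007), 93--109;
arXiv:math/0508251.

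\bibitem{zeta}
L.~Hesselholt, \emph{Topological Hochschild homology and the Hasse-Weil
zeta function}, Contemp. Math., vol.~708, Amer. Math. Soc., 2018,
pp.~157--180.

\bibitem{hmfinite}
L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of finite algebras
over Witt vectors of perfect fields}, Topology \textbf{36} (1997),
29--101.

\bibitem{hmnil}
L.~Hesselholt and I.~Madsen, \emph{On the $K$-theory of nilpotent
endomorphisms}, Contemp. Math., vol.~271, Amer. Math. Soc., 2001,
pp.~127--140.

\bibitem{hn}
L.~Hesselholt and T.~Nikolaus, \emph{Algebraic $K$-theory of planar
cuspidal curves}, arXiv:1903.08295.

\bibitem{illusie}
L.~Illusie, \emph{Complexe de de~Rham-Witt et cohomologie cristalline},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

\bibitem{lt}
M.~Land and G.~Tamme, \emph{On the $K$-theory of pushouts},
arXiv:2304.12812.

\bibitem{lms}
L.~G. Lewis, J.~P. May, and M.~Steinberger, \emph{Equivariant stable
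homotopy theory}, Lecture Notes in Math., vol.~1213, Springer, 1986.

\bibitem{lm}
A.~Lindenstrauss and R.~McCarthy, \emph{On the Taylor tower of relative
$K$-theory}, Geom. Topol. \textbf{16} (2012), 685--750.

\bibitem{mathew}
A.~Mathew, \emph{On $K(1)$-local $\TR$}, arXiv:2005.08744.

\bibitem{neeman}
A.~Neeman, \emph{The Grothendieck duality theorem via Bousfield's
techniques and Brown representability}, J. Amer. Math. Soc. \textbf{9}
(1996), 205--236.

\bibitem{ns}
T.~Nikolaus and P.~Scholze, \emph{On topological cyclic homology}, Acta
Math. \textbf{221} (2018), 203--409.

\bibitem{popescu}
D.~Popescu, \emph{General N\'eron desingularization and approximation},
Nagoya Math. J. \textbf{104} (1986), 85--115.

\bibitem{quillen}
D.~Quillen, \emph{Higher algebraic $K$-theory I}, Lecture Notes in
Math., vol.~341, Springer, 1973, pp.~85--147.

\bibitem{speirs}
M.~Speirs, \emph{On the $K$-theory of coordinate axes in affine space},
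arXiv:1901.08550.

\bibitem{speirs2}
M.~Speirs, \emph{On the $K$-theory of truncated polynomial algebras,
revisited}, arXiv:1901.10602.

\bibitem{sulyma}
Y.~J.~F. Sulyma, \emph{$\mathrm{RO}(G)$-graded norms for de~Rham-Witt
forms}, arXiv:2611.12043.

\bibitem{tt}
R.~W. Thomason and T.~Trobaugh, \emph{Higher algebraic $K$-theory of
schemes and of derived categories}, The Grothendieck Festschrift,
Vol.~III, Progr. Math., vol.~88, Birkh\"auser, 1990, pp.~247--435.

\end{thebibliography}

\end{document}
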